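# Depinning exponents without depinning: avalanches before failure in series–parallel solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanche exponents measured in the fracture of silica glass have been read as evidence for the depinning universality class. We test this inference on networks of disordered inelastic elements joined in series and in parallel, for which force balance and compatibility hold exactly. For every such network we prove that avalanche initiation is suppressed exponentially by the total positive load transfer. On diamond lattices with $N$ elements, the number of avalanches per unit strain then grows at most as $N^\chi$ with an explicit $\chi<1$. The avalanche cutoff diverges as a power of $N$ at every fixed distance from failure, with or without a notch. We determine $\chi$ exactly to first order in the inelastic activity. The strain-integrated statistics nevertheless select the depinning value $\tau'=2$. For wide lattices we obtain the full distribution, with $\tau=3/2$ and an apparent cutoff exponent that rises from the fiber bundle value 1 to the depinning value 2.

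## Introduction

A disordered solid under slow tension dissipates energy in bursts long before it breaks. If the statistics of these avalanches are universal, they can be computed from simple models. The two usual candidates are the fiber bundle model (FBM) [1] and mean-field depinning [2]. In both, an event can only add load to the other sites, and below failure the avalanche cutoff does not depend on the system size.

Shekh Alshabab, Markert and Bamer [3] analyzed molecular simulations of silica glass in this framework. For un-notched samples they found a size exponent $\tau\approx1.4$ and a cutoff exponent $\kappa\approx2.1$–$2.2$, and proposed the depinning class. In their notched samples, however, the strain between avalanches decreased only as $N^{-0.42}$, whereas both models give $N^{-1}$.

A real elastic event loads some regions and unloads others. Subextensive avalanche rates have been observed in sheared glasses [4] and attributed to this change of sign [5]. The closest earlier work is that of Lin, Gueudré, Rosso and Wyart [6], who argued from scaling and simulations that avalanches grow with $N$ at every stress below failure. The qualitative scenario of this paper is theirs. Lin and Wyart [7] computed the underlying pseudogap exponent after replacing the elastic field by independent random kicks. We know of no proof of the power law that retains spatial correlations at finite coupling.

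Series and parallel connections are the simplest structures that produce interactions of both signs [8]. Iterating them gives the diamond lattices of real-space renormalization [9]. Avalanches in other hierarchical fuse networks and bundles have been studied, mainly numerically [10–12].

In this paper we prove the power law for such networks, with explicit exponents and for general stationary disorder. We then show that the same networks produce the exponents that were taken as the signature of depinning. All derivations are given in the appendix.

## I. Methods

### A. Network generation

An element with stiffness $K$, elongation $x$ and inelastic slip $u$ carries the force $F=K(x-u)$. Whenever $x$ first reaches one of its random thresholds, $u$ increases irreversibly by a positive amount.

The thresholds and slips of an element form a stationary marked point process of finite density $\rho$. The long-run slip per unit elongation is almost surely $\eta\in(0,1)$. Different elements are independent and share the same $\eta$, but are otherwise arbitrary. *Poisson elements* have unit slips and Poisson thresholds of density $\eta$.

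The parameter $\eta=1-E_t/E$ compares the tangent modulus with the elastic modulus. A constant $\eta$ represents a narrow strain bin, and the peak load corresponds to $\eta\to1$.

A group of members again obeys $F=K(x-u)$:

- In series, $1/K=\sum_i1/K_i$ and $u=\sum_iu_i$. We write $c_i=K/K_i$.
- In parallel, $K=\sum_iK_i$ and $u=\sum_iw_iu_i$, with $w_i=K_i/K$.

The diamond lattice is built from statistically identical elements of unit stiffness. A level-$k$ *cell* consists of $b\ge2$ parallel *chains*, each made of $\ell\ge2$ cells of level $k-1$. Elements have level 0. The level-$n$ lattice has length $L=\ell^n$ and $N=(b\ell)^n=L^d$ elements. A notch is introduced by deleting one chain at any level.

### B. Mechanical loading

A network driven through a spring of stiffness $K_m$ satisfies

$$x=t+qu,\qquad q=\frac{K}{K+K_m}\in[0,1], \tag{1}$$

where $t$ is the control parameter. Displacement control is $q=0$ and force control is $q=1$.

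Loading is athermal and quasistatic. Events are released one at a time, starting with the element that becomes unstable at the smallest load, and equilibrium is restored after each. An avalanche comprises all events between two increases of $t$.

We study the stationary state, averaged over residual stresses. That is, the members of a group are independent, and each is stationary in the variable they share: elongation in parallel, force in series. Passing from one variable to the other is the standard Palm inversion, which preserves long-run averages [13].

### C. Scaling

The lattice is loaded at $q=0$, with strain $\varepsilon=x/L$. The size of an avalanche with force drop $\Delta F$ is $m=L\,\Delta F$, which is the stress drop times the volume. In the intact lattice it equals the total slip of the elements.

Let $r_N$ be the number of avalanches per unit strain, and let $m_c=\langle m^2\rangle/\langle m\rangle$ be the cutoff. We write $r_N\sim N^\chi$ and $m_c\sim L^{d_f}$. Bounds on these exponents refer to both upper and lower limits. Constants $c,C>0$ do not depend on $N$.

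The scaling form used in Ref. [3] is

$$P(m,\varepsilon)\sim m^{-\tau}e^{-Am(\varepsilon_c-\varepsilon)^\kappa},\qquad \tau'=\tau+1/\kappa, \tag{2}$$

where $\tau'$ describes the strain-integrated distribution. There, $\kappa$ is obtained as $1/(\tau'-\tau)$. The FBM and mean-field depinning both have $\chi=1$ and $d_f=0$ at fixed $\varepsilon<\varepsilon_c$.

## Results and discussion

Consider first an arbitrary series–parallel network. Let $a_e$ be the elastic elongation of element $e$ per unit elongation of the network. Let $G_{ej}$ be the elongation of $e$ caused by a unit slip of $j$ at fixed $t$. The number $R$ of avalanches per unit elongation satisfies

$$R\le\sum_e a_e\rho_e\,e^{-\eta\Gamma_e},\qquad \Gamma_e=\sum_{j\ne e}\max(G_{ej},0)\,\frac{a_j}{a_e}. \tag{3}$$

Here $a_e\rho_e$ is the event rate of $e$. Thus at most a fraction $e^{-\eta\Gamma_e}$ of its events start an avalanche. No weak coupling or mean-field approximation is involved.

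In a single bundle $\Gamma_e\le1$. In the diamond lattice, two elements whose smallest common cell has $N_k$ elements interact with a strength of order $1/N_k$. The sign is positive if they lie in different chains and negative otherwise. Deep inside the lattice, the two contributions of each level sum to $+g$ and $-g$, where

$$g=\frac{(b-1)(\ell-1)}{b\ell-1}.$$

The kernel therefore has the $1/r^d$ decay and the vanishing shell average of the Eshelby field, and $\Gamma_e$ grows as $\ln N$.

### A. Avalanches

For all $b,\ell\ge2$, every $\eta\in(0,1)$ and every admissible element law,

$$cN(1-\eta)^n\le r_N\le CN(1-g\eta)^n,\qquad m_c\ge c\,(1+2g\eta)^n. \tag{4}$$

In terms of exponents,

$$1+\frac{\ln(1-\eta)}{\ln(b\ell)}\le\chi\le\chi_+:=1+\frac{\ln(1-g\eta)}{\ln(b\ell)}<1,\qquad d_f\ge\frac{\ln(1+2g\eta)}{\ln\ell}>0. \tag{5}$$

The mean size $\langle m\rangle=\eta N/r_N$ grows at least as $N^{1-\chi_+}$. Hence no distribution of the form (2) with a size-independent cutoff describes these lattices, however far they are from failure. For example, the three-dimensional lattice $b=4$, $\ell=2$ at $\eta=1/2$ has $2/3\le\chi<0.89$ and $d_f>0.51$.

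The upper bound on $\chi$ is sharp for small $\eta$:

$$\chi=1-\frac{g\eta}{\ln(b\ell)}+O\!\left(\eta^{4/3}\ln\frac1\eta\right). \tag{6}$$

The error constant depends only on $b$ and $\ell$, so the leading correction is independent of the disorder.

Reference [7] predicts a pseudogap exponent $\theta=\pi^{-1}\arctan(\pi A_0\eta)$, where $A_0$ is the positive load transfer per unit $\ln N$. With $A_0=g/\ln(b\ell)$ and the scaling relation $\chi=1/(1+\theta)$ [6], this agrees with Eq. (6). The first-order prediction therefore survives the spatial correlations of these lattices.

Equations (4)–(6) also hold for notched lattices, with constants that do not depend on the level of the notch. Stress concentration alone thus cannot restore $\chi=1$.

### B. Strain dependence

To describe a complete test, we take Poisson elements and superpose stationary strain bins, with $\eta$ increasing linearly from 0 to 1. For every finite $b$ and $\ell$, the integrated distribution satisfies

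$$c(\ln N)^2\le\langle m\rangle\le C(\ln N)^2. \tag{7}$$

Moreover, for some $a>0$, avalanches larger than $N^a$ carry a fraction at least $3/4-o(1)$ of the total slip.

Suppose this distribution follows $m^{-\tau'}$ up to a cutoff that is a power of $N$, allowing logarithmic factors. If $\tau'<2$, the mean would be a power of $N$. If $\tau'>2$, the large avalanches would carry a vanishing fraction of the slip. The only possibility is $\tau'=2$, which is the mean-field depinning value.

The whole distribution can be computed for wide lattices. Give each level its own number of chains, and let these numbers tend to infinity, outermost first. For Poisson elements,

$$P(m)\to\frac{(\mu m)^{m-1}e^{-\mu m}}{m!},\qquad \frac{r_N}{N}\to\eta(1-\mu),\qquad 1-\mu=\left(1-\eta+\frac\eta\ell\right)^n. \tag{8}$$

This Borel law has $\tau=3/2$ and the cutoff $(1-\mu)^{-2}$. Hence

$$d_f=-\frac{2\ln(1-\eta+\eta/\ell)}{\ln\ell},$$

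which rises from 0 to 2 as failure is approached.

For long chains, $\ell\to\infty$, we have $1-\mu=(1-\eta)^n$ and

$$\kappa=2n,\qquad \tau'=2+\frac1{2n},\qquad \frac1{\tau'-\tau}=\frac{2n}{n+1}. \tag{9}$$

The relation $\tau'=\tau+1/\kappa$ fails because the avalanche rate itself vanishes at failure. For $n=1$, Eq. (9) gives the Hemmer–Hansen exponent $5/2$ [1] and the apparent value $\kappa=1$ associated with the FBM. For deep networks the apparent value tends to 2, while the true cutoff exponent grows without bound.

## Conclusion

In series–parallel solids, $\tau=3/2$ and $1/(\tau'-\tau)\approx2$ do not identify the depinning class. They also arise in networks whose avalanches are subextensive in number and grow as a power of $N$ throughout the inelastic regime. This reconciles, qualitatively, the two observations on silica in Ref. [3]. It also supplies a test that separates the scenarios: measure $\chi$ in a narrow strain bin well below failure.

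The results are proved for the networks defined above, and not for a cubic lattice or for atomistic silica. The elements keep their elastic stiffness, and each strain bin is treated as stationary. We have determined $\tau$ only in the wide limit. We do not claim to reproduce the measured value $\chi\approx0.42$ or the shift of the fitted exponents in notched samples.

## Appendix

### Histories and roots

For a sub-network, let $x_k$ be the elongation at which its $k$th event becomes due, and let $u_{k-1}$ be its slip just before. The elongation of each of its elements is an increasing function of $x$ and otherwise depends only on the internal slips. The sequence $(x_k,u_k)$, its *history*, therefore depends only on its own thresholds and slips.

By Eq. (1), event $k$ starts an avalanche exactly when $x_k-qu_{k-1}$ is a strict record. We call such an event a *$q$-root*.

Let $U$ be the measure that places each slip at the running maximum of $x_k$. Its atoms are the avalanches at $q=0$. The first event of an atom at $x$ is a $q$-root exactly when

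$$q\,U[x-h,x)<h\quad\text{for all }h>0. \tag{A1}$$

For $q>1$ we take this as the definition. A root remains a root when $q$ decreases. An avalanche of slip $s$ that starts at $x$ consists of the atoms in $[x,x+qs]$, and (A1) fails at every later point of this interval.

We use the stationary ballot theorem [14]. If $U$ is stationary and purely atomic, with almost sure long-run slope $\eta<1/q$, then at a fixed point $x$

$$\Pr[\text{(A1) holds}]=1-q\eta. \tag{A2}$$

Indeed, $x-qU$ rises at unit rate between downward jumps. Its running maximum grows at unit rate where (A1) holds and is constant elsewhere, and its long-run slope is $1-q\eta$.

Let $R(q)$ be the number of avalanches per unit elongation, and $Q(q)$ the sum of their squared slips per unit elongation.

### Composition rules

**Series.** A chain always releases the member with the smallest critical force. Once member $i$ reaches a record force, it therefore continues until its critical force exceeds that record. The history of the chain is the concatenation of these excursions, ordered by force.

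The start of each excursion is a $q$-root of the chain for all $q\le1$. Within an excursion the other slips are constant, so

$$x-qu=\frac FK+(1-q)u=\frac{x_i-q_iu_i}{c_i}+\text{const},\qquad q_i=1-c_i(1-q).$$

Thus the $q$-avalanches of the chain are exactly the $q_i$-avalanches of its members. Each member has slope $\eta$, so in the long run it takes the fraction $c_i$ of the elongation. The chain has slope $\eta$, and

$$R(q)=\sum_ic_iR_i(q_i),\qquad Q(q)=\sum_ic_iQ_i(q_i). \tag{A3}$$

**Parallel.** Here $U=\sum_iw_iU_i$, again with slope $\eta$. Seen from an atom of member $i$, the other members are stationary and independent of $i$.

For this atom to be a $q$-root of the group, it must be a $w_iq$-root of $i$. In addition, (A1) must hold for $\sum_{j\ne i}w_jU_j$, whose slope is $\eta(1-w_i)$. These two conditions are independent, so (A2) gives

$$R(q)\le\sum_i\big[1-\eta q(1-w_i)\big]R_i(w_iq). \tag{A4}$$

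Conversely, it suffices that the atom be a 1-root of $i$ and that (A1) hold with $q=1$ for the weighted mean of the others. Hence, for $q\le1$,

$$R(q)\ge(1-\eta)\sum_iR_i(1). \tag{A5}$$

For the second moment, consider a $w_iq$-avalanche of member $i$ with slip $s$. It occupies an interval of length $w_iqs$, whose later points all violate (A1) for the group. Every group avalanche is therefore a union of member avalanches, and it includes every member avalanche that starts inside the interval of one of them.

By independence and stationarity, the other members' avalanches that start in this interval have mean weighted slip $\eta(1-w_i)\,w_iqs$. Expand the square of the group slip, and keep only the diagonal terms and these pairs. Each pair is counted once, from its earlier avalanche, and appears twice in the square. Thus

$$Q(q)\ge\sum_iw_i^2\big[1+2\eta q(1-w_i)\big]Q_i(w_iq). \tag{A6}$$

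### Moments analysis

**General networks.** The couplings $1-c_i(1-q)$ and $w_iq$ are those with which a member is actually driven when all slips outside it are frozen. Iterating (A3) and (A4) gives

$$R\le\sum_ea_e\rho_e\prod_v\big[1-\eta q_v(1-w_v)\big].$$

The product runs over the parallel groups $v$ that contain $e$, and $w_v$ is the share of the member containing $e$. We used that $a_e$ is the product of the factors $c_i$ above $e$.

Slips in a series partner unload $e$, and slips in a parallel partner load it. Impose the compatible slips $u_j=a_j$ on the other members of $v$. They give $v$ the slip $(1-w_v)a_v$, and so elongate $e$ by $q_v(1-w_v)a_e$. Hence $\sum_vq_v(1-w_v)=\Gamma_e$, which proves Eq. (3).

**Diamond lattice.** The couplings of the cells obey $q_n=0$ and $q_{k-1}=1-(1-q_k/b)/\ell$. Therefore

$$q_k=q_*\big[1-(b\ell)^{k-n}\big],\qquad q_*=\frac{b(\ell-1)}{b\ell-1},\qquad q_*(1-1/b)=g.$$

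We have $r_N=LR(0)$ and $m=b^ns$, so $m_c=b^nQ(0)/\eta$. Writing $R_0,Q_0$ for a single element, Eqs. (A3)–(A6) yield

$$N(1-\eta)^nR_0(1)\le r_N\le N\rho\prod_{k=1}^n\big[1-\eta q_k(1-1/b)\big], \tag{A7}$$

$$m_c\ge\frac{Q_0(0)}{\eta}\prod_{k=1}^n\big[1+2\eta q_k(1-1/b)\big].$$

Since $\sum_k(q_*-q_k)$ is bounded and $g<1$, replacing $q_k$ by $q_*$ costs a factor that depends only on $b$ and $\ell$. Finally, (A2) shows that an element has a positive rate of $q$-roots for every $q<1/\eta$. This proves Eq. (4).

### Small activity

Define the slope of the first event of an atom as $y=\sup_hU[x-h,x)/h$, and set $y=\infty$ for the other events. Then $y<1/q$ implies a $q$-root, and a $q$-root has $y\le1/q$.

Follow a typical event from its element to the top of the lattice. At level $k$, let $Y_k$ be the same supremum for the mean slip of the other $b-1$ chains. Let $Z_k$ be the supremum for the mean slip of the other $\ell-1$ cells in its chain, taken over force windows divided by the cell stiffness.

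All these variables are independent of each other and of the element. By (A2),

$$\Pr(Y_k>z)=\frac\eta z,\qquad \Pr(Z_k>z)=\frac{\eta}{(1-\eta)z},$$

whenever the right-hand sides are below 1.

If the slope in a cell is at most $y$, the slope in its chain is at most

$$\hat y=\begin{cases}\min(1,\,y+Z_k),&y\le1,\\[2pt] y/[\ell-(\ell-1)y],&1\le y<\ell/(\ell-1).\end{cases}$$

The second line and the bound 1 follow from the series rule. For $y<1$, the cell's slip in a backward force window is at most $y/(1-y)$ times the corresponding elastic elongation. For the chain this ratio is at most $z=y/(1-y)+Z_k$. Events inside an earlier excursion have no larger critical force and no larger subsequent slip than its start. Hence the chain slope is at most $z/(1+z)\le y+Z_k$.

The slope in the next cell is then at most

$$y'=\hat y/b+(1-1/b)Y_k.$$

Put $\alpha=\eta^{1/3}$ and $y_*=1/q_*$, and take $\eta$ small. Call a level *calm* if $Y_k,Z_k\le\alpha$. On a calm level:

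- If $y\le1$, then $y'\le y/2+\alpha$.
- If $1\le y\le y_*$, the map $y\mapsto\hat y/b$ is convex and sends $1$ to $1/b$ and $y_*$ to itself. Hence $y_*-y'\ge\lambda(y_*-y)-\alpha$, with $\lambda=(y_*-1/b)/(y_*-1)>1$.

Set $B=2/(\lambda-1)$. After $T=O(\ln(1/\alpha))$ calm levels, any slope below $y_*-B\alpha$ has fallen to at most $3\alpha$. It stays there on further calm levels.

Now exclude two kinds of events:

1. $(1-1/b)Y_k>y_*-(B+2)\alpha$. This has probability $g\eta[1+O(\alpha)]$ per level.
2. Two of the variables, at levels at most $T$ apart, both exceed $\alpha$. These events have total probability $O(T\eta^2/\alpha^2)$ per level.

Start with an element slope of at most $3\alpha$, which has positive probability because $3\alpha>\eta$. Every level that is not calm is then entered with $y\le3\alpha$ and has only one large variable. If this is $Z_k$, then $y'\le1/b+\alpha$. If it is $Y_k$, then $y'\le2\alpha+(1-1/b)Y_k$. In both cases $y'\le y_*-B\alpha$.

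The slope thus remains finite up to the top, so the event starts an avalanche. The excluded events are increasing functions of independent variables. By the Harris inequality [15], the probability of avoiding all of them is at least the product of the separate probabilities. Therefore

$$r_N\ge cN\big[1-g\eta-O(\eta^{4/3}\ln(1/\eta))\big]^n,$$

which, together with Eq. (4), proves Eq. (6).

### Notched lattices

At least one top-level chain is intact, and at $q=0$ the top-level chains do not interact. Hence the avalanche rate and the sum of $m^2$ per unit strain are at least $1/b$ of their intact values. The sum of $m$ per unit strain is $\eta L^2K$, which lies between $\eta N/b$ and $\eta N$. This gives the lower bounds.

For the upper bound, decompose the lattice into maximal intact cells. There are at most $b\ell$ of them at each level $k$. Such a cell stores no more elastic energy than the whole lattice, so its share of the elongation obeys $a_v^2(b/\ell)^k\le(b/\ell)^n$.

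Equations (A3) and (A4) give $R\le\sum_va_vR_v(0)$. With $N_k=(b\ell)^k$, this becomes

$$r_N\le C\sum_{k<n}(N/N_k)^{1/2}N_k^{\chi_+}.$$

We have $1-g=(b+\ell-2)/(b\ell-1)>(b\ell)^{-1/2}$, so $\chi_+>1/2$. The sum is therefore at most $CN^{\chi_+}$.

### Strain dependence

**Finite lattices.** Poisson elements have $\rho=\eta$ and $R_0(1)=\eta(1-\eta)$. Equation (A7) gives, uniformly in $\eta$,

$$\eta(1-\eta)^{n+1}\le r_N/N\le C\eta(1-g\eta)^n.$$

Both sides integrate over $\eta$ to order $n^{-2}$, while the total size integrates to $N/2$. This proves Eq. (7).

The range $\eta\ge1/2$ carries $3/4$ of the slip. In this range, avalanches of size at most $N^a$ carry at most $CN^{a+\chi_+(1/2)}$. This is $o(N)$ for $a<1-\chi_+(1/2)$.

**Wide lattices.** Consider a cell at coupling $q>0$ with $b$ chains, and choose the unit of elongation so that one event adds a unit slip to the cell. If the atoms of a chain have mean size $\bar m$, the atoms of the cell have density $\nu=\eta/\bar m$.

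As $b\to\infty$, they converge to a Poisson process with independent sizes, by the superposition theorem for stationary marked point processes [13]. The same holds as seen from a typical atom.

The unbounded window in (A1) can be truncated. The probability that (A1) holds for $h\le H$ converges to its Poisson value, which decreases to $1-q\eta$ as $H\to\infty$. The probability that it holds for all $h$ is at least $1-q\eta-o(1)$. This is because the atom's own chain has a finite slope and enters with weight $1/b$, while (A2) applies to the others.

The avalanche rate thus converges to $\nu(1-q\eta)$. The size converges to the total progeny of a branching process in which each event triggers a Poisson number of further atoms, with mean $q\nu$. This law depends continuously on $\nu$ and on the law of the atoms, so the limits can be nested.

If the atoms have the Borel law with parameter $\mu$, then $\nu=\eta(1-\mu)$. Each event has Poisson offspring of mean $\mu$ within its atom and of mean $q\nu$ outside it. The avalanches are again Borel, with

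$$1-\mu'=(1-\mu)(1-q\eta).$$

By the series rule, the atoms of a chain are the avalanches of its members at $q=1-1/\ell$. A Poisson element at this coupling has Borel avalanches with parameter $q\eta$. Levels $1,\dots,n-1$ each contribute one more factor $1-q\eta$, and the top level contributes none. This proves Eq. (8).

For $\ell\to\infty$, put $v=(1-\eta)^n$. Stirling's formula gives $P(m)\simeq(2\pi m^3)^{-1/2}e^{-mv^2/2}$ for large $m$ and $v=O(m^{-1/2})$, so $\kappa=2n$. Weighting each bin by its avalanche rate $\eta v$ gives, as $m\to\infty$,

$$\int_0^1\eta\,v\,P(m)\,d\eta\;\propto\; m^{-3/2}\int_0^\infty v^{1/n}e^{-mv^2/2}\,dv\;\propto\; m^{-2-1/(2n)}.$$

This proves Eq. (9).

## References

[1] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

[2] K. A. Dahmen, Y. Ben-Zion and J. T. Uhl, Phys. Rev. Lett. **102**, 175501 (2009).

[3] S. Shekh Alshabab, B. Markert and F. Bamer, *Universality in the fracture of silica glass*, arXiv:2308.00730.

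[4] S. Karmakar, E. Lerner and I. Procaccia, Phys. Rev. E **82**, 055103 (2010).

[5] J. Lin, A. Saade, E. Lerner, A. Rosso and M. Wyart, EPL **105**, 26003 (2014).

[6] J. Lin, T. Gueudré, A. Rosso and M. Wyart, Phys. Rev. Lett. **115**, 168001 (2015).

[7] J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).

[8] D. Shohat and M. van Hecke, *Geometric control and memory in networks of hysteretic elements*, arXiv:2409.07804.

[9] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979).

[10] P. Moretti, B. Dietemann, N. Esfandiary and M. Zaiser, Sci. Rep. **8**, 12090 (2018).

[11] S. Biswas and M. Zaiser, *Avalanche dynamics in hierarchical fiber bundles*, arXiv:1904.04526.

[12] S. Pradhan, A. Hansen and P. Ray, *A renormalization group procedure for fiber bundle models*, arXiv:1802.00668.

[13] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II (Springer, 2008), Chaps. 11 and 13.

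[14] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, 1967); O. Kallenberg, Ann. Probab. **27**, 2011 (1999).

[15] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
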